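\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\MFIN}{\mathrm{MFIN}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\COFIN}{\mathrm{COFIN}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ult}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\OF}{\overline{\mathcal F}}
\newcommand{\BB}{\mathfrak B}

\begin{document}

\title[Linearization of Lipschitz factorizations]{Linearization of Lipschitz factorizations and the ideal $\Lip_0\circ\A\circ\Lip_0$}
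\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T\colon E\to F$ be a linear operator of the form $g\circ R\circ f$, with $R$ linear and $f,g$ Lipschitz. We prove that $T$, regarded as an operator into $F''$, factors linearly through an ultrapower of $R$, and through $R''$ if $E$ is separable. No differentiability is assumed and the constants are preserved. Consequently, for every maximal $p$-Banach operator ideal $\A$, the linear operators in $\Lip_0\circ\A\circ\Lip_0$ are those of $\A$. For every minimal Banach operator ideal they are exactly those of its regular hull, so a Lipschitz nuclear linear operator need not be nuclear. We also obtain a version of Ribe's theorem for complemented subspaces and for duals of arbitrary Banach spaces.
\end{abstract}
\maketitle

\section*{Introduction}

A recurring question in the nonlinear theory of Banach spaces is whether a linear operator which can be factorized by Lipschitz maps can also be factorized by linear ones. Lindenstrauss \cite{Lin} linearized Lipschitz extensions of operators with values in a dual space. Heinrich and Mankiewicz \cite{HM} combined his result with differentiation to transfer complemented subspaces along Lipschitz equivalences. Later, Farmer and Johnson \cite{FJ} and Chen and Zheng \cite{CZ} considered the question for $p$-summing and $p$-nuclear operators, respectively.

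The general results closest to ours are two theorems of Johnson, Maurey and Schechtman \cite{JMS} about a linear operator $T=g\circ f$, where $f\colon E\to Z$ and $g\colon Z\to F$ are Lipschitz. The first gives a linear factorization through $Z$, provided that $F$ is a dual space and $f$ has a point of Gateaux differentiability. Such a point may not exist if $Z$ fails the Radon--Nikod\'ym property. The second needs no such point, but it changes the middle space: for finite-dimensional $E$ and $F$, it factorizes $T$ through the inclusion $L_\infty([0,1],Z)\to L_1([0,1],Z)$. In effect, $T$ is represented as an average of operators which factor through $Z$.

Albarrac\'{\i}n and Turco \cite{AT} placed the question in the framework of operator ideals. For a Banach operator ideal $\A$, they studied the class $\Lip_0\circ\A\circ\Lip_0$ of the maps $g\circ R\circ f$ with $R\in\A$ and $f,g$ Lipschitz. This class is said to \emph{extend} $\A$ if its linear members are the operators of $\A$. They proved that it does when $\A$ is maximal and every map of $\A\circ\Lip_0$ with finite-dimensional domain is differentiable somewhere \cite[Corollary~4.10 and Theorem~4.11]{AT}. For minimal $\A$, they showed that the linear members with separable domain lie in the regular hull of $\A$ \cite[Theorem~2.4]{AT}. More recently, they dispensed with differentiability for factorizations through $\ell_\infty(B_{E'})$, using the injectivity of that space \cite{AT2}. See also \cite{TV} for the one-sided class $\A\circ\Lip_0$, and \cite{Alb} for the connection with Lipschitz retracts and embeddings.

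Our aim is to remove the differentiability assumptions altogether, while keeping the middle operator of the factorization.

\begin{mainthm}
Let $T\in\LL(E,F)$ and $R\in\LL(G_1,G_2)$, and suppose that $T=g\circ R\circ f$ with $f\in\Lip_0(E,G_1)$ and $g\in\Lip_0(G_2,F)$. Then there are linear operators $A$ and $B$ such that
$$
J_F\circ T=B\circ\widetilde R\circ A,\qquad \|A\|\le\Lip(f),\qquad \|B\|\le\Lip(g),
$$
where $J_F\colon F\to F''$ is the canonical embedding and $\widetilde R$ can be taken to be
\begin{enumerate}[\upshape (a)]
\item an ultrapower of $R$, in all cases;
\item the second adjoint $R''$, if $E$ is separable;
\item $R$ itself, if $E$ is separable and $R$ is an adjoint operator.
\end{enumerate}
\end{mainthm}

The proof borrows the smoothing and local-to-global argument of \cite{JMS}, and the idea of \cite{HM} of differentiating only countably many weak$^*$-continuous coordinates of $f$. The new point is a chain rule (Proposition~\ref{prop:chain}) which replaces the average over points by a single generic point.

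The paper is organized in five sections. Section~\ref{sec:background} collects notation and the classical results that we use. Section~\ref{sec:chain} contains the chain rule and parts (b) and (c) of the Main Theorem (Theorem~\ref{thm:separable}), together with examples which show the role of the hypotheses. In Section~\ref{sec:ultra} we characterize in metric terms the operators which factor through an ultrapower of $R$. This gives part (a), even for maps which are Lipschitz only at large distances (Corollary~\ref{cor:coarse}). We deduce that uniformly homeomorphic Banach spaces have the same uniformly complemented finite-dimensional subspaces, and that their duals are crudely finitely representable in each other (Corollary~\ref{cor:ribe}).

The last two sections deal with ideals. In Section~\ref{sec:max} we show that $\Lip_0\circ\A\circ\Lip_0$ extends every maximal ideal $\A$, even if it is only $p$-normed (Theorem~\ref{thm:max}). In Section~\ref{sec:min} we prove the isometric formula
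$$
(\Lip_0\circ\A^{\min}\circ\Lip_0)\cap\LL=(\A^{\min})^{\reg}
$$
for arbitrary Banach spaces (Theorem~\ref{thm:min}). One inclusion removes separability from \cite[Theorem~2.4]{AT}. The other requires the construction of a nonlinear map, and shows that the regular hull cannot be avoided.

Our general references are \cite{DF,Pie} for operator ideals, \cite{Hei} for ultraproducts and \cite{BL} for Lipschitz maps between Banach spaces.

\section{Notation and general background}\label{sec:background}

All Banach spaces are real, and $M$ and $N$ always stand for finite-dimensional ones. We write $\LL(E,F)$ for the bounded linear operators and $\Lip_0(E,F)$ for the Lipschitz maps vanishing at $0$, and we set $E^\#=\Lip_0(E,\mathbb R)$. A \emph{contraction} is a linear operator of norm at most $1$. We say that $R\in\LL(G_1,G_2)$ is an \emph{adjoint operator} if $G_1=W_1'$, $G_2=W_2'$ and $R=S'$ for some $S\in\LL(W_2,W_1)$. The Gateaux derivative of $f$ at $x$ is $Df(x)$. We often omit the symbol $\circ$.

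The families of finite subsets of $E$ containing $0$, of finite-dimensional subspaces, and of closed finite-codimensional subspaces are $\MFIN(E)$, $\FIN(E)$ and $\COFIN(E)$. For $L\in\COFIN(F)$, the quotient map is $q_L\colon F\to F/L$.

Given an ultrafilter $\ult$, we denote by $G_\ult$ and $R^\ult$ the ultrapowers of a space $G$ and of an operator $R$. Ultrafilters on directed sets are assumed to contain the order filter, and $\V$ is a fixed free ultrafilter on $\mathbb N$. Suppose that $(L_i)$ is a family in $\COFIN(F)$ such that $\{i: L_i\subset\ker\varphi\}\in\ult$ for each $\varphi\in F'$. For these indices $\varphi$ acts on $F/L_i$, and the formula $Q((w_i)_\ult)(\varphi)=\lim_\ult\varphi(w_i)$ defines a contraction
\begin{equation}\label{eq:Q}
Q\colon (F/L_i)_\ult\to F''\quad\text{with}\quad Q((q_{L_i}y)_\ult)=J_Fy\quad(y\in F).
\end{equation}

Let $\A$ be a $p$-Banach operator ideal, $0<p\le1$. Its maximal and regular hulls are determined by
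$$
\|T\|_{\A^{\max}}=\sup_{M,L}\|q_LT|_M\|_\A,\qquad \|T\|_{\A^{\reg}}=\|J_FT\|_\A,
$$
where $M\in\FIN(E)$ and $L\in\COFIN(F)$. Its minimal kernel is $\A^{\min}=\OF\circ\A\circ\OF$, where $\OF$ is the ideal of approximable operators. On $\Lip_0\circ\A\circ\Lip_0$ we consider the infimum of $\Lip(g)\|R\|_\A\Lip(f)$ over all factorizations. The hulls of a Lipschitz ideal $\I$ are defined by the same formulas, with $\MFIN(E)$ in place of $\FIN(E)$, and $\I\cap\LL$ is the class of linear members of $\I$. Inclusions between ideals have norm at most one, and equalities are isometric.

We will use the following four classical facts.

\medskip\noindent\emph{Lindenstrauss' linearization} \cite{Lin}, \cite[Theorem~7.2 and Proposition~7.5]{BL}. If $g\in\Lip_0(Z,N)$ is linear on a subspace of $Z$, it agrees there with some $B\in\LL(Z,N)$ such that $\|B\|\le\Lip(g)$. Also, for every $E$ there is a contractive projection from $E^\#$ onto $E'$.

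\medskip\noindent\emph{Local reflexivity} \cite[Section~6]{DF}. Given $H_1\in\FIN(G'')$, $H_2\in\FIN(G')$ and $\ep>0$, there is $P\in\LL(H_1,G)$ with $\|P\|\le1+\ep$ which is the identity on $H_1\cap G$ and satisfies $\varphi(Pz)=z(\varphi)$ for $z\in H_1$ and $\varphi\in H_2$.

\medskip\noindent\emph{Local duality of ultrapowers} \cite[Theorem~7.3]{Hei}. Given $H_1\in\FIN((G_\ult)')$, $H_2\in\FIN(G_\ult)$ and $\ep>0$, there is a $(1+\ep)$-isomorphic embedding $P\colon H_1\to(G')_\ult$ such that $(P\varphi)(z)=\varphi(z)$ for $\varphi\in H_1$ and $z\in H_2$.

\medskip\noindent\emph{Haar null sets} \cite[Chapter~6]{BL}. A Borel subset of a separable Banach space $E$ is Haar null if some Borel probability measure vanishes on all its translates. This is the case if, for some $M\in\FIN(E)$, it meets every translate of $M$ in a Lebesgue null set. Countably many Haar null sets do not cover $E$. A Lipschitz map $E\to N$ is Gateaux differentiable outside a Haar null set.

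\section{A chain rule and factorizations through the bidual}\label{sec:chain}

We begin with the case of a differentiable inner map, which is essentially \cite[Theorem~1]{JMS}.

\begin{lemma}\label{lem:smooth}
Let $\phi\colon M\to Z$ be a map and let $g\colon Z\to N$ satisfy $\Lip(g)\le1$. If $\phi$ and $g\phi$ are Gateaux differentiable at $y$, then $D(g\phi)(y)=B\,D\phi(y)$ for some contraction $B\colon Z\to N$.
\end{lemma}

\begin{proof}
Put $\widetilde g(z)=\lim_{m,\V}m\big(g(\phi(y)+z/m)-g(\phi(y))\big)$. Then $\widetilde g(0)=0$ and $\Lip(\widetilde g)\le1$. Since $\phi(y+v/m)=\phi(y)+D\phi(y)v/m+o(1/m)$, we have $\widetilde g(D\phi(y)v)=D(g\phi)(y)v$ for all $v\in M$. Thus $\widetilde g$ is linear on the range of $D\phi(y)$, and Lindenstrauss' theorem gives $B$.
\end{proof}

A Lipschitz map $f\colon M\to Z$ may be nowhere differentiable, but by Rademacher's theorem $Bf$ is differentiable almost everywhere for each $B\in\LL(Z,N)$. We will work with countably many such operators.

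\begin{definition}
Let $Z_0$ be a separable closed subspace of $Z$. A set $\BB$ of contractions from $Z$ to $N$ is \emph{sufficient for $Z_0$} if it is countable, it is closed under midpoints, and every contraction $Z\to N$ is, on $Z_0$, the pointwise limit of a sequence in $\BB$.
\end{definition}

\begin{lemma}\label{lem:sufficient}
Sufficient sets always exist. If $Z=W'$, there is one which consists of weak$^*$-continuous operators.
\end{lemma}

\begin{proof}
Let $(z_j)$ be dense in $Z_0$ and consider the map $B\mapsto(Bz_j)_j$ into the separable metrizable space $N^{\mathbb N}$. For contractions, convergence of the images means pointwise convergence on $Z_0$. Any convex set $\mathfrak C$ of contractions has a countable subset, which we may close under midpoints, whose image is dense in that of $\mathfrak C$. Taking for $\mathfrak C$ the set of all contractions proves the first assertion.

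For the second, take the weak$^*$-continuous contractions. We must check that they approximate any contraction $B$ at $z_1,\dots,z_m$. Local reflexivity, applied to $B'(N')\subset W''$ and to the span of these vectors, gives $P\colon B'(N')\to W$. The adjoint of $PB'\colon N'\to W$ has norm at most $1+\ep$ and agrees with $B$ at $z_1,\dots,z_m$. It remains to divide it by $1+\ep$.
\end{proof}

Fix a smooth compactly supported probability density $\rho$ on $M$ and put $\rho_k(y)=k^{\dim M}\rho(ky)$. If $f\colon M\to Z$ is Lipschitz, the maps $f_k=\rho_k*f$ are smooth and take values in the closed span of $f(M)$. They converge uniformly to $f$ and satisfy
\begin{equation}\label{eq:mollify}
\|Df_k(y)\|\le\Lip(f),\qquad B\,Df_k=\rho_k*D(Bf)\quad(B\in\LL(Z,N)).
\end{equation}

The next result is the chain rule on which the Main Theorem rests. For $N=\mathbb R$ it is a form of the norm estimate for weak$^*$ derivatives in \cite{HM} (see also \cite{AK}).

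\begin{prop}\label{prop:chain}
Let $f\colon M\to Z$ and $g\colon Z\to N$ be Lipschitz, with $\Lip(g)\le1$. Let $\BB$ be sufficient for a separable closed subspace $Z_0\supset f(M)$. Then, for almost every $x\in M$,
$$
D(gf)(x)\in\overline{\{D(Bf)(x): B\in\BB\}}.
$$
\end{prop}

\begin{proof}
Write $h=gf$. Outside a null set, $h$ and all the maps $Bf$, $B\in\BB$, are differentiable. For such $x$ let $K(x)\subset\LL(M,N)$ be the closure in the statement. It is compact. It is also convex, because $\BB$ is closed under midpoints and $D(Bf)(x)$ depends linearly on $B$. Its support function
$$
m_\lambda(x)=\sup_{B\in\BB}\lambda\big(D(Bf)(x)\big),\qquad\lambda\in\LL(M,N)',
$$
is bounded and measurable in $x$, and continuous in $\lambda$.

Fix $\lambda$. The Lipschitz maps $h_k=gf_k$ converge uniformly to $h$. At each point $y$ where $h_k$ is differentiable, Lemma~\ref{lem:smooth} gives a contraction $B_y$ with $Dh_k(y)=B_yDf_k(y)$. The range of $Df_k(y)$ lies in $Z_0$, so the sufficiency of $\BB$ and \eqref{eq:mollify} yield
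\begin{align*}
\lambda(Dh_k(y))&\le\sup_{B\in\BB}\lambda\big(B\,Df_k(y)\big)\\
&=\sup_{B\in\BB}\big(\rho_k*\lambda(D(Bf))\big)(y)\le(\rho_k*m_\lambda)(y).
\end{align*}
Hence, for every smooth compactly supported $\psi\ge0$,
$$
\int_M\psi\,\lambda(Dh_k)\le\int_M\psi\,(\rho_k*m_\lambda).
$$
Integration by parts shows that the left side tends to $\int\psi\,\lambda(Dh)$. The right side tends to $\int\psi\,m_\lambda$. Therefore $\lambda(Dh(x))\le m_\lambda(x)$ for almost every $x$.

Apply this to a countable dense set of functionals. By continuity, for almost every $x$ the inequality holds for all $\lambda$ at once. The separation theorem now gives $Dh(x)\in K(x)$.
\end{proof}

We want to apply the chain rule to all finite-dimensional quotients of $F$ at one point $x$. The following lemma allows this even when $F'$ is not separable.

\begin{lemma}\label{lem:countable}
Let $T\in\LL(E,F)$ and $M\in\FIN(E)$. There is a countable set $\Lambda\subset\COFIN(F)$ with the following property: for every $L\in\COFIN(F)$ and $\ep>0$, there are $L_0\in\Lambda$ and a contraction $U\colon F/L_0\to F/L$ such that $\|(Uq_{L_0}T-q_LT)|_M\|\le\ep$.
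\end{lemma}

\begin{proof}
It is enough to treat the subspaces of a fixed codimension $d\ge1$. For each of them choose a linear identification of $F/L$ with $\mathbb R^d$. The norm of $F/L$ and the operator $q_LT|_M$ then determine a point of the separable metric space $C(S^{d-1})\times\LL(M,\mathbb R^d)$. Choose countably many subspaces whose points are dense among all the points so obtained. If the points of $L_j$ converge to that of $L$, the formal identities $U_j\colon F/L_j\to F/L$ satisfy $\|U_j\|\to1$ and $U_jq_{L_j}T|_M\to q_LT|_M$. Take $U=U_j/\|U_j\|$ with $j$ large.
\end{proof}

\begin{theorem}\label{thm:separable}
Let $E$ be separable, let $F$ be any Banach space, and let $T\in\LL(E,F)$. Suppose that $T=gRf$ with $f\in\Lip_0(E,G_1)$, $R\in\LL(G_1,G_2)$ and $g\in\Lip_0(G_2,F)$.
\begin{enumerate}[\upshape (a)]
\item If $R$ is an adjoint operator, then $J_FT=BRA$ for some $A\in\LL(E,G_1)$ and $B\in\LL(G_2,F'')$.
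\item In general, $J_FT=BR''A$ for some $A\in\LL(E,G_1'')$ and $B\in\LL(G_2'',F'')$.
\end{enumerate}
In both cases we can take $\|A\|\le\Lip(f)$ and $\|B\|\le\Lip(g)$.
\end{theorem}

\begin{proof}
We may assume that $T\ne0$ and, after rescaling, that $\Lip(f)=\Lip(g)=1$.

(a) Write $G_1=W_1'$. Let $(E_n)$ be an increasing sequence in $\FIN(E)$ with dense union, and let $\Lambda$ be the union of the countable sets which Lemma~\ref{lem:countable} associates with the spaces $E_n$. For $L\in\Lambda$, take a set $\BB_L$ of weak$^*$-continuous contractions $G_2\to F/L$ which is sufficient for the closed span of $Rf(E)$.

First we choose a point. There is a Borel set $\Omega\subset E$ with Haar null complement on which all the maps $BRf$, with $B\in\BB_L$ and $L\in\Lambda$, are Gateaux differentiable. For $n\in\mathbb N$ and $L\in\Lambda$ put
$$
\Omega_{n,L}=\Big\{x\in\Omega:\inf_{B\in\BB_L}\big\|\big(D(BRf)(x)-q_LT\big)|_{E_n}\big\|>0\Big\}.
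$$
This is a Borel set, since directional derivatives are pointwise limits of sequences of continuous functions. Given $y\in E$, apply Proposition~\ref{prop:chain} to the map $v\mapsto Rf(y+v)$ on $E_n$ and to $q_Lg$. Their composition is affine, with derivative $q_LT|_{E_n}$. Thus $\Omega_{n,L}$ meets $y+E_n$ in a null set, and so it is Haar null. We fix a point $x\in\Omega$ outside all the sets $\Omega_{n,L}$.

Next we define $A$. The map
$$
\widetilde f(v)=w^*\text{-}\lim_{m,\V}m\big(f(x+v/m)-f(x)\big)
$$
belongs to $\Lip_0(E,W_1')$ and $\Lip(\widetilde f)\le1$. Hence $w\mapsto\widetilde f_w:=\widetilde f(\cdot)(w)$ is a contraction from $W_1$ to $E^\#$. Let $P\colon E^\#\to E'$ be a contractive projection, and define a contraction $A\colon E\to W_1'$ by
$$
(Av)(w)=(P\widetilde f_w)(v).
$$
Take $L\in\Lambda$, $B\in\BB_L$ and $\varphi\in(F/L)'$. The functional $\varphi BR$ is weak$^*$-continuous, so it is the evaluation at some $w\in W_1$. For this $w$, the function $\widetilde f_w=\varphi\circ D(BRf)(x)$ is linear and is therefore fixed by $P$. We conclude that $BRA=D(BRf)(x)$. By the choice of $x$,
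\begin{equation}\label{eq:good}
\inf_{B\in\BB_L}\|(BRA-q_LT)|_{E_n}\|=0\qquad(n\in\mathbb N,\ L\in\Lambda).
\end{equation}

Finally we define $B$. By \eqref{eq:good} and Lemma~\ref{lem:countable}, for each index $i=(n_i,L_i)\in\mathbb N\times\COFIN(F)$ there is a contraction $B_i\colon G_2\to F/L_i$ with
$$
\|(B_iRA-q_{L_i}T)|_{E_{n_i}}\|\le1/n_i.
$$
Direct the indices by increasing $n$ and decreasing $L$, take an ultrafilter $\ult$ on them, and put $Bz=Q((B_iz)_\ult)$, with $Q$ as in \eqref{eq:Q}. Then $B\colon G_2\to F''$ is a contraction. For $v\in\bigcup_nE_n$ we have $BRAv=Q((q_{L_i}Tv)_\ult)=J_FTv$, and (a) follows by density.

(b) For $i=(H,\ep)$ with $H\in\FIN(G_2'')$ and $0<\ep<1$, let $P_i\colon H\to G_2$ be given by local reflexivity. Take an ultrafilter $\ult$ on these pairs, directed by increasing $H$ and decreasing $\ep$. Then $\overline g(z)=w^*\text{-}\lim_\ult J_Fg(P_iz)$ defines a map $\overline g\colon G_2''\to F''$ with $\Lip(\overline g)\le1$ and $\overline gJ_{G_2}=J_Fg$. Hence $J_FT=\overline g\,R''(J_{G_1}f)$. By (a), $J_{F''}J_FT=B_0R''A$ for some contractions $A$ and $B_0$. Since $(J_{F'})'$ is a left inverse of $J_{F''}$, we may take $B=(J_{F'})'B_0$.
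\end{proof}

The method of \cite{HM} produces complemented subspaces when the ambient space has the Radon--Nikod\'ym property (see also \cite[Theorem~3.6.1]{BaLa}). For an arbitrary ambient space we obtain the following.

\begin{corollary}\label{cor:retract}
Let $E$ be a separable Banach space which is Lipschitz equivalent to a Lipschitz retract of a Banach space $Z$. Then $J_E$ factors linearly through $Z''$. If $E$ is complemented in its bidual, it is isomorphic to a complemented subspace of $Z''$. When $Z$ is a dual space, both statements hold with $Z$ in place of $Z''$.
\end{corollary}

\begin{proof}
After translations, $id_E=gf$ with $f\in\Lip_0(E,Z)$ and $g\in\Lip_0(Z,E)$. Apply Theorem~\ref{thm:separable} with $R=id_Z$. For the second statement, compose $B$ with a projection of $E''$ onto $E$.
\end{proof}

This may be contrasted with the recent preprint \cite{OAI}, which announces a separable space $Z$ that contains no copy of $c_0$ and is Lipschitz equivalent to $Z\oplus c_0$.

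\begin{remark}
Three examples, in which $R$ is an identity, delimit Theorem~\ref{thm:separable}.

(1) \emph{In {\upshape (b)}, $R''$ cannot be replaced by $R$.} Let $T\colon\ell_2\to\ell_\infty$ be a linear isometry and let $f\colon\ell_2\to c_0$ be a bi-Lipschitz embedding with $f(0)=0$ \cite{Aha}. Extending $Tf^{-1}$ coordinatewise gives a Lipschitz factorization of $T$ through $c_0$. A linear factorization of $J_{\ell_\infty}T$ would embed $\ell_2$ isomorphically into $c_0$.

(2) \emph{The embedding $J_F$ cannot be omitted.} The space $c_0$ is a Lipschitz retract of $\ell_\infty$ \cite[Example~1.5]{BL}, but its identity does not factor linearly through any dual space.

(3) \emph{Separability is needed in {\upshape (a)}.} If $\Gamma$ has the cardinality of the continuum, $c_0(\Gamma)$ is Lipschitz equivalent to a subspace of $\ell_\infty$ \cite{AL}. As in (1), the inclusion $c_0(\Gamma)\to\ell_\infty(\Gamma)$ has a Lipschitz factorization through $\ell_\infty$. However, no operator $c_0(\Gamma)\to\ell_\infty$ is injective, because the elements of $\ell_1(\Gamma)$ have countable support.

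We do not know whether separability is needed in (b).
\end{remark}

\section{Ultrapowers and coarse factorizations}\label{sec:ultra}

For $R\in\LL(G_1,G_2)$, let $\Gamma_R(M,N)$ be the closure in $\LL(M,N)$ of the set of all products $BRA$, where $A\colon M\to G_1$ and $B\colon G_2\to N$ are contractions. No convex hull is taken in this definition.

\begin{prop}\label{prop:gamma}
If $f\colon M\to G_1$ and $g\colon G_2\to N$ have Lipschitz constant at most $1$, then $D(gRf)(x)\in\Gamma_R(M,N)$ for almost every $x\in M$.
\end{prop}

\begin{proof}
Let $\BB$ be sufficient for the closed span of $Rf(M)$. Almost every $x$ is a Lebesgue point of all the functions $D(BRf)$, $B\in\BB$. At such a point, \eqref{eq:mollify} gives $D(BRf)(x)=\lim_kBR\,Df_k(x)\in\Gamma_R(M,N)$. Now apply Proposition~\ref{prop:chain} to $Rf$ and $g$.
\end{proof}

The next lemma, and the equivalence of (iii) and (iv) below, belong to the standard linear theory of ultraproducts. We include the short arguments.

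\begin{lemma}\label{lem:ultra}
For every ultrafilter $\ult$ we have $\Gamma_{R^\ult}(M,N)\subset\Gamma_R(M,N)$.
\end{lemma}

\begin{proof}
Let $A\colon M\to(G_1)_\ult$ and $B\colon(G_2)_\ult\to N$ be contractions, and let $\ep>0$. By local duality there is $S\colon N'\to(G_2')_\ult$ with $\|S\|\le1+\ep$ and $(S\varphi)(z)=\varphi(Bz)$ for $\varphi\in N'$ and $z\in R^\ult A(M)$. Choosing representatives for the images of bases of $M$ and $N'$, we write $Av=(A_iv)_\ult$ and $S\varphi=(B_i'\varphi)_\ult$ with uniformly bounded $A_i\in\LL(M,G_1)$ and $B_i\in\LL(G_2,N)$. Since the closed unit balls of $M$ and $N'$ are compact, $\lim_\ult\|A_i\|=\|A\|$ and $\lim_\ult\|B_i\|=\|S\|$. Moreover, $\lim_\ult B_iRA_i=BR^\ult A$. Thus $(1+2\ep)^{-2}BR^\ult A\in\Gamma_R(M,N)$, and we let $\ep\to0$.
\end{proof}

\begin{theorem}\label{thm:ultra}
For $T\in\LL(E,F)$ and $R\in\LL(G_1,G_2)$, the following are equivalent.
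\begin{enumerate}[\upshape (i)]
\item For all $X\in\MFIN(E)$, $L\in\COFIN(F)$ and $\ep>0$, there are maps $f\colon X\to G_1$ and $g\colon G_2\to F/L$, vanishing at $0$, such that for $x,y\in X$ and $z,w\in G_2$,
\begin{gather*}
\|f(x)-f(y)\|\le\|x-y\|+\ep,\qquad\|g(z)-g(w)\|\le\|z-w\|+\ep,\\
\|gRf(x)-q_LTx\|\le\ep.
\end{gather*}
\item $J_FT=gR^\ult f$ for some ultrafilter $\ult$ and maps $f,g$ with Lipschitz constant at most $1$.
\item $q_LT|_M\in\Gamma_R(M,F/L)$ for all $M\in\FIN(E)$ and $L\in\COFIN(F)$.
\item $J_FT=BR^\ult A$ for some ultrafilter $\ult$ and contractions $A,B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Direct the triples $i=(X_i,L_i,\ep_i)$, $0<\ep_i<1$, by increasing $X$ and decreasing $L$ and $\ep$, and take an ultrafilter $\ult$ on them. Let $f_i,g_i$ be the maps given by (i), and set $f_i=0$ outside $X_i$. With $Q$ as in \eqref{eq:Q}, put
\begin{equation}\label{eq:limit}
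f(x)=(f_i(x))_\ult,\qquad g((z_i)_\ult)=Q\big((g_i(z_i))_\ult\big).
\end{equation}
Since $\lim_\ult\ep_i=0$, these maps are well defined and have Lipschitz constant at most $1$. Also $gR^\ult f(x)=Q((q_{L_i}Tx)_\ult)=J_FTx$. This is (ii).

Assume (ii). Then $q_LT|_M=(q_L''g)R^\ult(f|_M)$. This map is linear, so it equals its derivative at every point. Proposition~\ref{prop:gamma}, applied to $R^\ult$, and Lemma~\ref{lem:ultra} give (iii).

Assume (iii). Taking for $M$ the span of $X$, we obtain (i) with $g$ a contraction and $f$ the restriction of a contraction defined on $M$. With these choices both maps in \eqref{eq:limit} are linear, which gives (iv). Finally, (iv) clearly implies (ii).
\end{proof}

The case $c=0$ of the next corollary contains part (a) of the Main Theorem.

\begin{corollary}\label{cor:coarse}
Let $T\in\LL(E,F)$ and $R\in\LL(G_1,G_2)$. Suppose that $f\colon E\to G_1$ and $g\colon G_2\to F$ satisfy, for some $a,b>0$ and $c\ge0$,
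\begin{equation}\label{eq:coarse}
\|f(x)-f(y)\|\le a\|x-y\|+c,\qquad\|g(z)-g(w)\|\le b\|z-w\|+c.
\end{equation}
If $\lim_{t\to\infty}gRf(tx)/t=Tx$ for every $x\in E$, then $T/(ab)$ satisfies the conditions of Theorem~\ref{thm:ultra}. In particular, $J_FT=BR^\ult A$ with $\|A\|\le a$ and $\|B\|\le b$.
\end{corollary}

\begin{proof}
Subtracting $f(0)$ from $f$ and $g(0)$ from $g$ changes $gRf$ by a bounded function, so we may assume that both maps vanish at $0$. Given $X$, $L$ and $\ep$, the maps $x\mapsto f(tx)/(at)$ and $z\mapsto q_Lg(atz)/(abt)$ satisfy (i) for $T/(ab)$ when $t$ is large.
\end{proof}

For operators between finite-dimensional spaces, we can now replace the inclusion $L_\infty([0,1],Z)\to L_1([0,1],Z)$ of \cite{JMS} by the identity of $Z$.

\begin{corollary}\label{cor:exact}
Let $T\in\LL(M,N)$, and let $f\colon M\to Z$ and $g\colon Z\to N$ satisfy \eqref{eq:coarse}. If $gf-T$ is bounded, then for each $\ep>0$ there are $A\in\LL(M,Z)$ and $B\in\LL(Z,N)$ with $T=BA$ and $\|A\|\|B\|\le(1+\ep)ab$.
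\end{corollary}

\begin{proof}
After rescaling $a=b=1$, and then $T\in\Gamma_{id_Z}(M,N)$ by Corollary~\ref{cor:coarse}. If $\dim Z<\infty$, compactness finishes the proof. Otherwise let $m=\dim M$ and $\delta>0$, and take contractions $A_0,B_0$ such that $\Delta=T-B_0A_0$ has norm at most $\delta$.

Choose a projection $P_0$ of $Z$ onto $A_0(M)$, an $m$-dimensional subspace $H\subset\ker B_0\cap\ker P_0$ and a projection $P_1$ of $Z$ onto $H$, with $\|P_0\|,\|P_1\|\le m$. By John's theorem there is an isomorphism $U\colon M\to H$ with $\|U\|\le1$ and $\|U^{-1}\|\le m$. The operator $V=U^{-1}P_1(id_Z-P_0)$ satisfies $VU=id_M$, $VA_0=0$ and $\|V\|\le m^2(m+1)$. As $B_0U=0$,
$$
T=(B_0+\delta^{-1/2}\Delta V)(A_0+\delta^{1/2}U).
$$
Both factors have norm at most $1+\delta^{1/2}m^2(m+1)$, and $\delta$ is arbitrary.
\end{proof}

Ribe \cite{Rib} proved that uniformly homeomorphic Banach spaces are crudely finitely representable in each other. The analogue for complemented subspaces is known for superreflexive spaces \cite{HM,Rib2}, and \cite{JMS} gives it with $L_p([0,1],Z)$ in place of $Z$. It holds in general. Recall that if $E$ and $Z$ are uniformly homeomorphic, or coarsely equivalent, there are maps as in the next statement in both directions.

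\begin{corollary}\label{cor:ribe}
Let $f\colon E\to Z$ and $g\colon Z\to E$ satisfy \eqref{eq:coarse}, with $gf-id_E$ bounded, and let $C>ab$.
\begin{enumerate}[\upshape (a)]
\item Every $\lambda$-complemented finite-dimensional subspace of $E$ is $C\lambda$-isomorphic to a $C\lambda$-complemented subspace of $Z$.
\item Every finite-dimensional subspace of $E'$ is $C$-isomorphic to a subspace of $Z'$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $P$ be a projection of $E$ onto $M$ with $\|P\|\le\lambda$. Corollary~\ref{cor:exact}, applied to $f|_M$ and $Pg$, gives $id_M=BA$ with $\|A\|\|B\|\le C\lambda$. The required subspace is $A(M)$, and the projection onto it is $AB$.

(b) By Corollary~\ref{cor:coarse}, $J_E=BA$ with $A\colon E\to Z_\ult$, $B\colon Z_\ult\to E''$ and $\|A\|\|B\|\le ab$. Then $A'B'J_{E'}=id_{E'}$, so $E'$ is $ab$-isomorphic to a subspace of $(Z_\ult)'$. By local duality, $(Z_\ult)'$ is finitely representable in $(Z')_\ult$, and hence in $Z'$.
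\end{proof}

\section{About $\Lip_0\circ\A^{\max}\circ\Lip_0$}\label{sec:max}

The preceding results concern one operator $R$ at a time, so they apply to an ideal whether or not its unit ball is convex.

\begin{theorem}\label{thm:max}
Let $\A$ be a $p$-Banach operator ideal, $0<p\le1$.
\begin{enumerate}[\upshape (a)]
\item We have $\A\subset(\Lip_0\circ\A\circ\Lip_0)\cap\LL\subset\A^{\max}$. In particular, if $\A$ is maximal, then
$$
(\Lip_0\circ\A\circ\Lip_0)\cap\LL=\A.
$$
\item If $R^\ult\in\A$ and $\|R^\ult\|_\A\le\|R\|_\A$ for all $R\in\A$ and all ultrafilters $\ult$, then $(\Lip_0\circ\A\circ\Lip_0)\cap\LL\subset\A^{\reg}$.
\item If $R''\in\A$ and $\|R''\|_\A\le\|R\|_\A$ for all $R\in\A$, then the inclusion in {\upshape (b)} holds for operators with separable domain.
\end{enumerate}
\end{theorem}

\begin{proof}
The first inclusion in (a) is trivial. Let $T=gRf$ be a nonzero linear operator with $R\in\A$, normalized so that $\Lip(f)=\Lip(g)=1$. By Corollary~\ref{cor:coarse}, each $q_LT|_M$ is a limit of operators $BRA$ with $\|BRA\|_\A\le\|R\|_\A$. A $p$-norm on a finite-dimensional space is continuous, so $\|q_LT|_M\|_\A\le\|R\|_\A$. This proves (a). Parts (b) and (c) follow from the factorizations $J_FT=BR^\ult A$ and $J_FT=BR''A$ of Corollary~\ref{cor:coarse} and Theorem~\ref{thm:separable}.
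\end{proof}

\begin{corollary}\label{cor:hull}
For every Banach operator ideal $\A$,
$$
(\Lip_0\circ\A\circ\Lip_0)^{\max}\cap\LL=\A^{\max}.
$$
\end{corollary}

\begin{proof}
Since every finite set lies in a finite-dimensional subspace, $\A^{\max}$ is contained in the left side. Conversely, by \cite[Corollary~3.8]{AT},
$$
(\Lip_0\circ\A\circ\Lip_0)^{\max}\subset(\Lip_0\circ\A^{\max}\circ\Lip_0)^{\max}=(\Lip_0\circ\A^{\max}\circ\Lip_0)^{\reg}.
$$
By Theorem~\ref{thm:max}, the linear part of the last ideal is $(\A^{\max})^{\reg}=\A^{\max}$.
\end{proof}

\begin{remark}
Thus the differentiability hypothesis can be deleted from \cite[Corollary~4.10 and Theorem~4.11]{AT}. That hypothesis fails whenever $\A$ contains the identity of a space without the Radon--Nikod\'ym property, as do the ideals of $1$-factorable, $\infty$-factorable and cotype $q$ operators.

For $p=1$, Theorem~\ref{thm:max}(a) only requires that $q_LT|_M$ lie in the convex hull of $\Gamma_R(M,F/L)$, which is the kind of information that the averaging method of \cite{JMS} provides. This is no longer enough for $p<1$, or for quantities such as the approximation numbers $a_n$. Since ultrapowers preserve norms and finite ranks, the Main Theorem gives
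$$
a_n(J_FT)\le\Lip(g)\,a_n(R)\,\Lip(f)\qquad(n\in\mathbb N)
$$
for every linear operator $T=gRf$.
\end{remark}

\section{About $\Lip_0\circ\A^{\min}\circ\Lip_0$}\label{sec:min}

For minimal ideals the inclusion of Theorem~\ref{thm:max}(b) turns out to be an equality. To prove it, we replace an approximable operator with values in $F''$ by a Lipschitz map with values in $F$. In the next two results we regard $F$ as a subspace of $F''$.

\begin{lemma}\label{lem:approx}
Let $K\in\OF(G,F'')$ be a contraction and let $G_0=K^{-1}(F)$. For every $0<\delta<1$ there is a contraction $S\colon G\to F$ with $\|(S-K)|_{G_0}\|\le6\delta$.
\end{lemma}

\begin{proof}
Take a finite-rank contraction $K_1$ with $\|K-K_1\|\le\delta$. Since $K$ is compact, the image of the unit ball of $G_0$ has a finite $\delta$-net $y_1,\dots,y_r\in F$. Local reflexivity gives an operator $P$, from the span of $K_1(G)$ and these vectors into $F$, such that $\|P\|\le1+\delta$ and $Py_j=y_j$ for all $j$. If $z$ is in the unit ball of $G_0$ and $\|Kz-y_j\|\le\delta$, then
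$$
\|PK_1z-Kz\|\le\|P(K_1z-y_j)\|+\|y_j-Kz\|\le2\delta(1+\delta)+\delta\le5\delta.
$$
Take $S=PK_1/(1+\delta)$.
\end{proof}

We now glue these operators, using better approximations as we approach $G_0$. Interpolation between linear maps on a logarithmic scale is a familiar device in metric embeddings; see for instance \cite{OO}.

\begin{prop}\label{prop:glue}
Let $K$ and $G_0$ be as in Lemma~\ref{lem:approx}. For every $\ep>0$ there is $g\in\Lip_0(G,F)$ with $\Lip(g)\le1+\ep$ which agrees with $K$ on $G_0$.
\end{prop}

\begin{proof}
Put $\eta=\ep/8$ and $\delta_k=e^{-(k+1)/\eta}$ for $k\ge0$. Choose contractions $S_k\colon G\to F$ with $\|(S_k-K)|_{G_0}\|\le\delta_k/2$. For $t\in[k,k+1]$, consider the contraction $S_t=(k+1-t)S_k+(t-k)S_{k+1}$. Let $d(z)$ be the distance from $z$ to $G_0$. Define $g=K$ on $G_0$ and, for $z\notin G_0$,
$$
g(z)=S_{\tau(z)}z,\qquad\text{where}\quad\tau(z)=\eta\log\frac{\|z\|}{d(z)}\ge0.
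$$

Fix $z\notin G_0$. For every $z_0\in G_0$,
$$
\|(S_{k+1}-S_k)z\|\le2\|z-z_0\|+\delta_k\|z_0\|\le3\|z-z_0\|+\delta_k\|z\|.
$$
If $\tau(z)\le k+1$, then $\delta_k\|z\|\le d(z)$, and hence $\|(S_{k+1}-S_k)z\|\le4d(z)$. It follows that
$$
\|(S_t-S_{\tau(z)})z\|\le4d(z)\,|t-\tau(z)|
$$
for all $t\ge0$ close to $\tau(z)$. On the other hand, the norm and $d$ are $1$-Lipschitz, so
$$
\limsup_{w\to z}\frac{|\tau(w)-\tau(z)|}{\|w-z\|}\le\eta\Big(\frac1{\|z\|}+\frac1{d(z)}\Big)\le\frac{2\eta}{d(z)}.
$$
Writing $g(w)-g(z)=S_{\tau(w)}(w-z)+(S_{\tau(w)}-S_{\tau(z)})z$, we obtain
$$
\limsup_{w\to z}\frac{\|g(w)-g(z)\|}{\|w-z\|}\le1+8\eta=1+\ep.
$$
Therefore $g$ is $(1+\ep)$-Lipschitz on every segment which does not meet $G_0$.

The map $g$ is also continuous at each $z_0\in G_0$. For $z_0=0$, this follows from $\|g(w)\|\le\|w\|$. If $z_0\ne0$ and $w\to z_0$ with $w\notin G_0$, then $\tau(w)\to\infty$ and
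$$
\|g(w)-Kz_0\|\le\|w-z_0\|+\|S_{\tau(w)}z_0-Kz_0\|\longrightarrow0.
$$
Finally, a segment either lies in $G_0$, where $g=K$, or meets $G_0$ in at most one point. In both cases $g$ is $(1+\ep)$-Lipschitz on it.
\end{proof}

\begin{theorem}\label{thm:min}
For every Banach operator ideal $\A$,
$$
(\Lip_0\circ\A^{\min}\circ\Lip_0)\cap\LL=(\Lip_0\circ\A^{\min})\cap\LL=(\A^{\min})^{\reg}.
$$
\end{theorem}

\begin{proof}
We first check that $\A^{\min}$ satisfies the hypothesis of Theorem~\ref{thm:max}(b). For a compact operator $K\colon G_1\to H$, define $\widehat K\colon(G_1)_\ult\to H$ by $\widehat K((z_i)_\ult)=\lim_\ult Kz_i$. The assignment $K\mapsto\widehat K$ is linear and preserves norms and finite ranks, so it preserves approximability. Let $R=K_2SK_1\colon G_1\to G_2$ with $K_1,K_2\in\OF$ and $S\in\A$. Then $R^\ult=jK_2S\widehat K_1$, where $j\colon G_2\to(G_2)_\ult$ is the diagonal embedding. Thus $\|R^\ult\|_{\A^{\min}}\le\|R\|_{\A^{\min}}$, and the first ideal of the statement is contained in the third.

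The second ideal is clearly contained in the first. Now let $T\in(\A^{\min})^{\reg}(E,F)$ and $\ep>0$. Since $(\A^{\min})^{\min}=\A^{\min}$ \cite[Section~8.6]{Pie}, we can write $J_FT=KR$, with a contraction $K\in\OF(G,F'')$ and $R\in\A^{\min}(E,G)$ such that $\|R\|_{\A^{\min}}\le(1+\ep)\|J_FT\|_{\A^{\min}}$. The range of $R$ lies in $K^{-1}(F)$. Hence the map $g$ of Proposition~\ref{prop:glue} satisfies $T=gR$, and
$$
\Lip(g)\|R\|_{\A^{\min}}\le(1+\ep)^2\|T\|_{(\A^{\min})^{\reg}}.
$$
So the third ideal is contained in the second.
\end{proof}

In particular, $\Lip_0\circ\A^{\min}\circ\Lip_0$ extends $\A^{\min}$ for a pair of spaces $E,F$ if and only if $\A^{\min}(E,F)$ and $(\A^{\min})^{\reg}(E,F)$ contain the same operators.

We close with the minimal ideal $\mathcal N_p$ of $p$-nuclear operators, $1\le p<\infty$. The members of $\Lip_0\circ\mathcal N_p\circ\Lip_0$ are the Lipschitz $p$-nuclear maps of Chen and Zheng \cite{CZ}. They proved that the Lipschitz and the linear $p$-nuclear norms agree for operators from a separable space into a dual space. The first of these restrictions is unnecessary, while the second cannot simply be dropped.

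\begin{corollary}
A linear operator $T\colon E\to F$ is Lipschitz $p$-nuclear if and only if $J_FT$ is $p$-nuclear, and the two norms coincide. There is a linear operator on a separable Banach space which is Lipschitz $1$-nuclear but not nuclear.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:min} for $\mathcal N_p$. Figiel and Johnson \cite{FiJo} constructed a non-nuclear operator $T$ on a separable space $E$ whose adjoint is nuclear. Then $J_ET=T''J_E$ is nuclear, so $T$ is Lipschitz $1$-nuclear.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aha} I. Aharoni, \textit{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. 19 (1974), 284--291.

\bibitem{AL} I. Aharoni and J. Lindenstrauss, \textit{Uniform equivalence between Banach spaces}, Bull. Amer. Math. Soc. 84 (1978), 281--283.

\bibitem{Alb} N. Albarrac\'{\i}n, \textit{Observations about injective hulls of Lipschitz operator ideals}, arXiv:2612.13450.

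\bibitem{AT} N. Albarrac\'{\i}n and P. Turco, \textit{On the Lipschitz operator ideal $\Lip_0\circ\A\circ\Lip_0$}, arXiv:2211.14240.

\bibitem{AT2} N. Albarrac\'{\i}n and P. Turco, \textit{Lipschitz extensions of linear operators}, arXiv:2506.14924.

\bibitem{AK} L. Ambrosio and B. Kirchheim, \textit{Rectifiable sets in metric and Banach spaces}, Math. Ann. 318 (2000), 527--555.

\bibitem{BaLa} F. P. Baudier and G. Lancien, \textit{Asymptotic and nonlinear geometries of Banach spaces and their interactions}, arXiv:2512.00817.

\bibitem{BL} Y. Benyamini and J. Lindenstrauss, Geometric Nonlinear Functional Analysis, vol. 1, Amer. Math. Soc. Colloq. Publ. 48, 2000.

\bibitem{CZ} D. Chen and B. Zheng, \textit{Lipschitz $p$-integral operators and Lipschitz $p$-nuclear operators}, Nonlinear Anal. 75 (2012), 5270--5282.

\bibitem{DF} A. Defant and K. Floret, Tensor Norms and Operator Ideals, North-Holland Math. Stud. 176, 1993.

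\bibitem{FJ} J. D. Farmer and W. B. Johnson, \textit{Lipschitz $p$-summing operators}, Proc. Amer. Math. Soc. 137 (2009), 2989--2995.

\bibitem{FiJo} T. Figiel and W. B. Johnson, \textit{The approximation property does not imply the bounded approximation property}, Proc. Amer. Math. Soc. 41 (1973), 197--200.

\bibitem{Hei} S. Heinrich, \textit{Ultraproducts in Banach space theory}, J. Reine Angew. Math. 313 (1980), 72--104.

\bibitem{HM} S. Heinrich and P. Mankiewicz, \textit{Applications of ultrapowers to the uniform and Lipschitz classification of Banach spaces}, Studia Math. 73 (1982), 225--251.

\bibitem{JMS} W. B. Johnson, B. Maurey and G. Schechtman, \textit{Non-linear factorization of linear operators}, Bull. Lond. Math. Soc. 41 (2009), 663--668.

\bibitem{Lin} J. Lindenstrauss, \textit{On nonlinear projections in Banach spaces}, Michigan Math. J. 11 (1964), 263--287.

\bibitem{OAI} OpenAI, \textit{Bi-Lipschitz absorption of $c_0$ without a linear copy of $c_0$}, preprint (2026), github.com/openai/math.

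\bibitem{OO} S. Ostrovska and M. I. Ostrovskii, \textit{Distortion in the finite determination result for embeddings of locally finite metric spaces into Banach spaces}, Glasg. Math. J. 61 (2019), 33--47.

\bibitem{Pie} A. Pietsch, Operator Ideals, VEB Deutscher Verlag der Wissenschaften, Berlin, 1978.

\bibitem{Rib} M. Ribe, \textit{On uniformly homeomorphic normed spaces}, Ark. Mat. 14 (1976), 237--244.

\bibitem{Rib2} M. Ribe, \textit{On uniformly homeomorphic normed spaces II}, Ark. Mat. 16 (1978), 1--9.

\bibitem{TV} P. Turco and R. Villafa\~ne, \textit{Galois connection between Lipschitz and linear operator ideals and minimal Lipschitz operator ideals}, J. Funct. Anal. 277 (2019), 434--451.

\end{thebibliography}
\end{document}
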